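\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\SUM}{\mathsf{SUM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof that addition is exponentially harder\\
than counting for shallow monotone circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The function $U_{k,N}$ tests whether $k$ given $N$-bit numbers have sum at least $2^N$. It is a single threshold gate with large non-negative weights. Chen, Oliveira, and Servedio (STOC'17) proved that for every constant $d\ge 2$, depth-$d$ circuits of monotone \emph{unweighted} threshold gates need size $2^{\Omega(N^{1/d})}$ to compute $U_{d,N}$. Their proof constructs three interlocking families of pairs of input distributions and analyzes them with a martingale argument.

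We give a short, deterministic proof of this theorem, with better constants. We show by induction on the depth that no \emph{average} of small circuits separates certain sets of inputs by a large margin. The induction step consists of a greedy choice of the most significant bits, guided by a logarithmic potential, and one linear inequality that every threshold gate satisfies.

A small refinement gives the lower bound $2^{\Omega(N^{1/d}/d^2)}$ with an absolute constant in the exponent. It follows that the depth needed to add $\log N$ numbers of $N$ bits in polynomial size, in this model, is $\Theta(\log N/\log\log N)$.
\end{abstract}

\section{Introduction.}

\begin{quote}
\emph{``Nine from eight I can't, you know,'' Alice replied very readily: ``but---''}

\emph{``She can't do Subtraction,'' said the White Queen.}

\hfill --- Lewis Carroll, \emph{Through the Looking Glass}
\end{quote}

\noindent{\bf Large weights and small weights.}
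A weighted threshold gate tests an inequality $\sum_i w_ix_i\ge \theta$ on Boolean inputs. Its integer weights may have to be exponentially large, but a little extra depth removes the need for them. Siu and Bruck \cite{SB91} simulated any such gate by a polynomial-size, constant-depth circuit with small weights. Goldmann, H\aa stad, and Razborov \cite{GHR92} brought the depth down to two, and Goldmann and Karpinski \cite{GK93} made that simulation explicit. All of these circuits subtract: they use negative weights even if every $w_i$ is positive. Goldmann and Karpinski asked whether this can be avoided.

\medskip
\noindent{\bf Monotone majority circuits and addition.}
A \emph{monotone majority circuit} is a circuit whose inputs are variables and the constants $0,1$, and in which each gate outputs $1$ when at least $\theta$ of its incoming wires carry a $1$, for an integer $\theta$ that depends on the gate. Parallel wires are allowed. The \emph{fan-in} of a gate is its number of incoming wires, and the \emph{size} of the circuit is its total number of wires.

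We read the rows of a matrix $x\in\{0,1\}^{k\times N}$ as binary numbers, most significant bit first, and write
\[
\SUM(x)=\sum_{i=1}^k\sum_{j=1}^N 2^{N-j}x_{i,j}.
\]
Let $U_{k,N}(x)=1$ if $\SUM(x)\ge 2^N$, and $U_{k,N}(x)=0$ otherwise. Hofmeister \cite{Hof92} proved that monotone majority circuits of depth two for $U_{2,N}$ have size $2^{\Omega(\sqrt N)}$. The question of Goldmann and Karpinski was answered in the negative by the following result.

\begin{theorem*}[Chen--Oliveira--Servedio {\cite[Theorem 1]{COS17}}]
If $d\ge2$, $n\ge 2^{60d}$ and $N\ge(2^{13}n)^d$ are integers, then every depth-$d$ monotone majority circuit for $U_{d,N}$ has size at least $2^{n/2^{60d}}$.
\end{theorem*}

\noindent{\bf This work: Margins in place of distributions.}
We give a self-contained proof of this theorem that uses no probability. Apart from the pigeonhole principle, its only tool is the inequality $1-s\le \ln(1/s)$.

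\subsection{Our Results.}

We prove the lower bound in the following stronger form.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $n\ge1$ and $N\ge(n+1)^d$ be integers. Every monotone majority circuit of depth at most $d$ for $U_{d,N}$ has a gate of fan-in at least $2^{n/2^{d+1}}-1$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains the Chen--Oliveira--Servedio theorem for all values of its parameters. Under their hypotheses we have $N\ge(n+1)^d$, and $a=n/2^{60d}$ satisfies $a\ge1$ and $2a\le n/2^{d+1}$. So some gate alone has at least $2^{2a}-1\ge 2^a$ incoming wires.
\end{remark}

A more careful version of one step makes the loss in the exponent polynomial in $d$.

\begin{theorem}\label{thm:poly}
Under the hypotheses of Theorem~\ref{thm:main}, some gate has fan-in at least $2^{n/(9d^2)}-1$.
\end{theorem}

\begin{remark}
It is shown in \cite[Theorem 2]{COS17} that for all $k,d,N\ge2$, the function $U_{k,N}$ has a depth-$d$ monotone majority circuit of size $2^{6(N^{1/d}\log k+\log N)}$. Take $k=\lceil\log N\rceil$ and $N$ large. The upper bound is polynomial in $N$ at depth $\lceil 2\log N/\log\log N\rceil$. At depth $d=\lfloor \log N/(4\log\log N)\rfloor$, Theorem~\ref{thm:poly} applied to the subfunction $U_{d,N}$ gives size $N^{\Omega(\log N)}$. Hence the depth required for polynomial size is $\Theta(\log N/\log\log N)$. The lower bound of \cite{COS17} applies only up to depth $O(\sqrt{\log N})$.
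\end{remark}

\subsection{Related Work and Our Techniques.}

Yao \cite{Yao89} and H\aa stad and Goldmann \cite{HG91} proved exponential lower bounds for shallow monotone threshold circuits. Their bounds hold for arbitrary non-negative weights, so they cannot apply to $U_{k,N}$. Chen, Oliveira, and Servedio also used their theorem to strengthen the separation of $\mathsf{AC}^0$ from monotone $\mathsf{AC}^0$ by Ajtai and Gurevich \cite{AG87}. Cavalar and Oliveira \cite{CO23} later extended that separation to larger depths, with other functions and methods. We know of no earlier proof of the lower bound for addition other than that of \cite{COS17}.

Our induction keeps the outline of \cite{COS17}, and the following ideas are theirs. One distinguishes blocks of columns that generate, propagate, or kill a carry. A hard block is placed after a prefix of propagating blocks and is padded with zeros or with ones. Each new layer of gates costs one new row (our Lemma~\ref{lem:row} is their construction). Depth one is handled by showing that weights must double. Finally, the number of undetermined inputs of a gate cannot shrink by a fixed factor too many times. In \cite{COS17} these ideas are carried out with recursively defined distributions. The base case there uses a coupling. The induction step classifies prefixes as good or not, splits into cases according to the threshold, averages twice to show that a good prefix is likely to simplify the top gate, and bounds the number of good prefixes with the Azuma--Hoeffding inequality.

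Two changes make all of that machinery unnecessary. First, our induction hypothesis is about weighted averages of circuits. This lets us choose the inputs \emph{after} seeing the average, so there are no distributions to construct. Second, we replace the analysis of the top gate by a linear inequality. Once a prefix is fixed, the number of $1$'s entering the gate is confined to an interval. Suppose the gate accepts a block $x$ padded with zeros and rejects a block $y$ padded with ones. Then the amount by which $x$ raises the lower end of the interval and the amount by which $y$ lowers the upper end must add up to more than its length. We choose the prefix greedily so that no propagating block moves either end much, on average over the top gates. The average movement of each end is itself an average of shallower circuits, so induction supplies blocks $x$ and $y$ that do not move the ends much either.

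The minimax duality between averages of circuits and hard distributions is well known in this area \cite{HMPST93,GHR92,Fre95}; it motivates our definition but is not used in the proofs. The greedy choice is a potential argument of a standard kind. Fixing a prefix and recursing into one block also resembles round elimination for the greater-than problem \cite{MNSW98}, where the bound of Sen and Venkatesh \cite{SV08} has the same form as the exponent in Theorem~\ref{thm:poly}.

\medskip
\noindent{\bf Notation and Organization.}
We write $\log$ for $\log_2$. Matrices with the same number of rows are concatenated by juxtaposition. The symbols $\zero$ and $\one$ denote all-$0$ and all-$1$ matrices of whatever width, possibly zero, completes the input. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:poly}, which is not needed for it, proves Theorem~\ref{thm:poly}.

\section{The Lower Bound: Proof of Theorem \ref{thm:main}.}\label{sec:main}

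Fix integers $n,M\ge1$, and put
\[
\eps=\frac{\log(M+1)}{n}.
\]
An \emph{$\ell$-circuit} is a monotone majority circuit of depth at most $\ell$ whose gates have fan-in at most $M$. The $0$-circuits are the variables and the constants.

After the definitions we prove three lemmas: a base case, a lemma that adds a row, and a lemma that adds a layer. Section~\ref{sec:finish} applies the last two in alternation.

\subsection{Three Sets of Inputs and a Notion of Hardness.}

The \emph{deficit} of $u\in\{0,1\}^{k\times m}$ is $2^m-\SUM(u)$. For $k\ge2$, let
\[
G_{k,m},\qquad P_{k,m},\qquad K_{k,m}
\]
be the sets of $k\times m$ matrices of deficit $0$, $1$ and $k$, respectively. The letters stand for \emph{generate}, \emph{propagate} and \emph{kill}.

\begin{fact}\label{fact:sums}
Let $z$ be a concatenation of fewer than $n$ matrices from $P_{k,m}$. If $x\in G_{k,m}$ and $y\in K_{k,m}$, then padding to $nm$ columns gives $zx\zero\in G_{k,nm}$ and $zy\one\in K_{k,nm}$.
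\end{fact}

\begin{proof}
Prepending a matrix of deficit $1$ leaves the deficit unchanged, since $2^{a+b}-(2^a-1)2^b=2^b$. Appending a column with $s$ ones changes the deficit from $j$ to $2j-s$. So all-$0$ columns preserve deficit $0$, and all-$1$ columns preserve deficit $k$.
\end{proof}

\begin{definition}
An \emph{$\ell$-mixture} is a function $f=c+\sum_i\lambda_iF_i$ with $f(\one)-f(\zero)\le1$, where $c$ is real, the $\lambda_i$ are positive reals, and the $F_i$ are finitely many $\ell$-circuits. A pair $(A,B)$ of sets of $k\times m$ matrices is \emph{$(\ell,\delta)$-hard} if for every $\ell$-mixture $f$ there are $x\in A$ and $y\in B$ with
\[
f(x)\le f(y)+\delta.
\]
\end{definition}

Mixtures are monotone, so fixing some variables of an $\ell$-mixture gives an $\ell$-mixture. A non-constant $F_i$ contributes exactly $\lambda_i$ to $f(\one)-f(\zero)$, and a constant $F_i$ can be absorbed into $c$. Thus for $\ell\ge1$ every $\ell$-mixture can be written in the \emph{standard form}
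\[
f=c+\sum_i\lambda_iF_i,\qquad \sum_i\lambda_i\le1,\qquad F_i(u)=1\iff S_i(u)\ge\theta_i,
\]
where $\theta_i$ is an integer and $S_i$ is a sum of at most $M$ many $(\ell-1)$-circuits. (A lone variable is regarded as a gate of fan-in one.)

\subsection{The Base Case.}

\begin{lemma}\label{lem:base}
The pairs $(G_{2,n},P_{2,n})$ and $(P_{2,n},K_{2,n})$ are $(1,\eps)$-hard.
\end{lemma}

\begin{proof}
For $t=1,\dots,n$, consider the matrices
\[
x^{(t)}=\begin{pmatrix}1\cdots1&1&0\cdots0\\0\cdots0&1&0\cdots0\end{pmatrix}\in G_{2,n}
\qquad\text{and}\qquad
y^{(t)}=\begin{pmatrix}1\cdots1&0&1\cdots1\\0\cdots0&1&0\cdots0\end{pmatrix}\in P_{2,n},
\]
where the column in the middle is the $t$-th. Their bitwise complements satisfy $\bar y^{(t)}\in P_{2,n}$ and $\bar x^{(t)}\in K_{2,n}$.

Take a $1$-mixture $f$ in standard form and fix $i$. Let $w_j$ be the number of times that the $j$-th variable of the top row occurs in $S_i$. Then
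\[
S_i(x^{(t)})-S_i(y^{(t)})=S_i(\bar y^{(t)})-S_i(\bar x^{(t)})=w_t-\sum_{j>t}w_j.
\]
Whenever this integer is positive, $1+\sum_{j\ge t}w_j\ge2\big(1+\sum_{j>t}w_j\big)$. Since $1+\sum_jw_j\le M+1$, this happens for at most $\log(M+1)=\eps n$ values of $t$. For every other $t$ we have $F_i(x^{(t)})\le F_i(y^{(t)})$. Hence $\sum_t\big(F_i(x^{(t)})-F_i(y^{(t)})\big)\le\eps n$. Multiplying by $\lambda_i$ and summing over $i$, we find that $f(x^{(t)})-f(y^{(t)})\le\eps$ for some $t$. In the same way, $f(\bar y^{(t)})-f(\bar x^{(t)})\le\eps$ for some $t$.
\end{proof}

\subsection{Adding a Row.}

\begin{lemma}\label{lem:row}
If $(G_{k,m},K_{k,m})$ is $(\ell,\delta)$-hard, then so are
\[
(G_{k+1,m+1},P_{k+1,m+1})\qquad\text{and}\qquad(P_{k+1,m+1},K_{k+1,m+1}).
\]
\end{lemma}

\begin{proof}
Given $u\in\{0,1\}^{k\times m}$ and an integer $0\le v<2^{m+1}$, form $u[v]$ by prepending an all-$0$ column to $u$ and then adding a row that holds $v$ in binary. The deficit of $u[v]$ is the deficit of $u$ plus $2^m-v$. Let $f$ be an $\ell$-mixture on $(k+1)\times(m+1)$ matrices. For each $v$, the function $u\mapsto f(u[v])$ is an $\ell$-mixture, so there are $x\in G_{k,m}$ and $y\in K_{k,m}$, depending on $v$, with
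\[
f(x[v])\le f(y[v])+\delta.
\]
For $v=2^m-1$, the matrices $x[v]$ and $y[v]$ have deficits $1$ and $k+1$. This proves the claim for the second pair.

For $v=2^m$, the matrix $x[v]$ has deficit $0$. We have $k\le2^m$ because $\SUM(y)\ge0$. So $y[v+k-1]$ is defined and is obtained from $y[v]$ by changing some $0$'s to $1$'s. It has deficit $1$, and $f(y[v])\le f(y[v+k-1])$ by monotonicity. This proves the claim for the first pair.
\end{proof}

\subsection{The Key Lemma: Adding a Layer.}

\begin{lemma}\label{lem:layer}
If $(G_{k,m},P_{k,m})$ and $(P_{k,m},K_{k,m})$ are $(\ell,\delta)$-hard, then $(G_{k,nm},K_{k,nm})$ is $(\ell+1,\,2\delta+2\eps)$-hard.
\end{lemma}

\begin{proof}
Write $G,P,K$ for $G_{k,m},P_{k,m},K_{k,m}$, and call a $k\times m$ matrix a \emph{block}. Let $f=c+\sum_i\lambda_iF_i$ be an $(\ell+1)$-mixture on $k\times nm$ matrices, in standard form. For a concatenation $z$ of at most $n$ blocks, define
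\[
r_i(z)=1+S_i(z\one)-S_i(z\zero)\qquad\text{and}\qquad\Phi(z)=\sum_i\lambda_i\ln r_i(z).
\]
Then $1\le r_i(z)\le M+1$, so $0\le\Phi(z)\le\eps n$.

Start from the empty $z$. As long as appending some block from $P$ decreases $\Phi$ by more than $\eps$, append such a block. This cannot happen $n$ times. So we stop at a concatenation $z$ of fewer than $n$ blocks from $P$ such that $\Phi(z)-\Phi(zp)\le\eps$ for every $p\in P$. Fix this $z$, and for a block $u$ set
\[
\alpha_i(u)=\frac{S_i(zu\zero)-S_i(z\zero)}{r_i(z)},\qquad
\beta_i(u)=\frac{S_i(z\one)-S_i(zu\one)}{r_i(z)}.
\]
By monotonicity these lie in $[0,1]$, and hence so do $\alpha=\sum_i\lambda_i\alpha_i$ and $\beta=\sum_i\lambda_i\beta_i$. Each $S_i$ is a sum of $\ell$-circuits, so $\alpha$ and $-\beta$ are $\ell$-mixtures in the variables of $u$. For every $p\in P$, the inequality $1-s\le\ln(1/s)$ gives
\begin{equation}\label{eq:stable}
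\alpha(p)+\beta(p)=\sum_i\lambda_i\left(1-\frac{r_i(zp)}{r_i(z)}\right)\le\Phi(z)-\Phi(zp)\le\eps.
\end{equation}
Apply the hardness of $(G,P)$ to $\alpha$, and the hardness of $(P,K)$ to $-\beta$. We obtain $x\in G$, $y\in K$ and $p,p'\in P$ with
\[
\alpha(x)\le\alpha(p)+\delta\le\eps+\delta\qquad\text{and}\qquad\beta(y)\le\beta(p')+\delta\le\eps+\delta.
\]
Finally, every $i$ satisfies
\begin{equation}\label{eq:gate}
F_i(zx\zero)-F_i(zy\one)\le\alpha_i(x)+\beta_i(y).
\end{equation}
Indeed, the right side is non-negative. If the left side is $1$, then $S_i(zx\zero)-S_i(zy\one)\ge1$, so the numerators of $\alpha_i(x)$ and $\beta_i(y)$ add up to at least $r_i(z)$. Summing (\ref{eq:gate}) with weights $\lambda_i$ gives
\[
f(zx\zero)-f(zy\one)\le\alpha(x)+\beta(y)\le2\delta+2\eps.
\]
By Fact~\ref{fact:sums}, $zx\zero\in G_{k,nm}$ and $zy\one\in K_{k,nm}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}\label{sec:finish}

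Let $F$ be a monotone majority circuit of depth at most $d$ for $U_{d,N}$, and take $M$ to be its largest fan-in. Define
\[
N_2=n^2,\quad N_{\ell+1}=n(N_\ell+1),\qquad\qquad\delta_1=\eps,\quad\delta_{\ell+1}=2\delta_\ell+2\eps.
\]
Then $N_\ell<(n+1)^\ell$ and $\delta_\ell=(3\cdot2^{\ell-1}-2)\eps<2^{\ell+1}\eps$. For $\ell=2,\dots,d$ we have that
\begin{equation}\label{eq:induction}
(G_{\ell,N_\ell},K_{\ell,N_\ell})\ \text{ is $(\ell,\delta_\ell)$-hard.}
\end{equation}
The case $\ell=2$ is Lemma~\ref{lem:base} followed by Lemma~\ref{lem:layer}. The step from $\ell$ to $\ell+1$ is Lemma~\ref{lem:row} followed by Lemma~\ref{lem:layer}.

Fix the last $N-N_d$ columns of the input of $F$ to $0$. The result is a $d$-circuit for $U_{d,N_d}$. In particular it is a $d$-mixture that equals $1$ on $G_{d,N_d}$ and $0$ on $K_{d,N_d}$. So (\ref{eq:induction}) forces $\delta_d\ge1$, and therefore $\log(M+1)=\eps n>n/2^{d+1}$. \qed

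\section{Polynomial Loss in the Depth: Proof of Theorem \ref{thm:poly}.}\label{sec:poly}

Lemma~\ref{lem:layer} doubles $\delta$ because it charges every gate for both $x$ and $y$. For a gate whose threshold is near one end of its interval, only one of the two charges is needed. The remaining gates have enough slack to pay for both.

\begin{lemma}\label{lem:sharp}
If $0\le\delta<1/2$, then Lemma~\ref{lem:layer} holds with $(\delta+2\eps)/(1-\delta)$ in place of $2\delta+2\eps$.
\end{lemma}

\begin{proof}
Choose $z$ and define $\alpha_i,\beta_i$ as in the proof of Lemma~\ref{lem:layer}. Put $a_i=(\theta_i-S_i(z\zero))/r_i(z)$ and $b_i=1-a_i$. For all blocks $x$ and $y$,
\[
F_i(zx\zero)=1\iff\alpha_i(x)\ge a_i\qquad\text{and}\qquad F_i(zy\one)=0\iff\beta_i(y)\ge b_i.
\]
Let $I=\{i:a_i>\delta\}$ and $J=\{i:b_i>\delta\}$. Every index lies in $I\cup J$. There are $x\in G$ and $y\in K$ with
\begin{equation}\label{eq:split}
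\sum_{i\in I}\lambda_i\big(\alpha_i(x)-\delta\big)\le\eps\qquad\text{and}\qquad\sum_{i\in J}\lambda_i\big(\beta_i(y)-\delta\big)\le\eps.
\end{equation}
To get $x$, apply the hardness of $(G,P)$ to the $\ell$-mixture $\sum_{i\in I}\lambda_i\alpha_i\big/\sum_{i\in I}\lambda_i$ and use (\ref{eq:stable}). If $I$ is empty, any $x\in G$ will do. We get $y$ in the same way from $(P,K)$, $J$ and the functions $-\beta_i$.

Let $D_i=F_i(zx\zero)-F_i(zy\one)$, and let $[\,\cdot\,]$ denote the indicator of a condition. In place of (\ref{eq:gate}) we claim that
\begin{equation}\label{eq:gate2}
(1-\delta)D_i\le\delta+[i\in I]\big(\alpha_i(x)-\delta\big)+[i\in J]\big(\beta_i(y)-\delta\big).
\end{equation}
If $i\notin J$, the right side is $\alpha_i(x)\ge0$, and $D_i=1$ implies $\alpha_i(x)\ge a_i\ge1-\delta$. The case $i\notin I$ is symmetric. If $i\in I\cap J$, the right side is $\alpha_i(x)+\beta_i(y)-\delta$, and there are three possibilities:
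\begin{itemize}
\item If $D_i=1$, then $\alpha_i(x)+\beta_i(y)\ge a_i+b_i=1$.
\item If $D_i=0$, then $\alpha_i(x)\ge a_i>\delta$ or $\beta_i(y)\ge b_i>\delta$.
\item If $D_i=-1$, the left side is $\delta-1<-\delta$.
\end{itemize}
In each case (\ref{eq:gate2}) holds. Summing it with weights $\lambda_i$ and using (\ref{eq:split}), we obtain
\[
(1-\delta)\big(f(zx\zero)-f(zy\one)\big)\le\delta+2\eps.
\]
Fact~\ref{fact:sums} completes the proof as before.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:poly}:}
Let $M$ be the largest fan-in of the circuit, and suppose that $\eps\le1/(9d^2)$. Put $\delta_\ell=3\ell\eps$, so that $\delta_1\ge\eps$ and $\delta_\ell<1/2$ for $\ell\le d$. For $\ell<d$ we have $9\ell(\ell+1)\eps\le1$, which rearranges to $(\delta_\ell+2\eps)/(1-\delta_\ell)\le\delta_{\ell+1}$. So the induction of Section~\ref{sec:finish}, with Lemma~\ref{lem:sharp} in place of Lemma~\ref{lem:layer}, proves (\ref{eq:induction}) for these values of $\delta_\ell$. As before this forces $\delta_d\ge1$, a contradiction. Hence $\log(M+1)=\eps n>n/(9d^2)$. \qed

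\end{document}
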